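\documentclass[11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\test}{\rC_{\mathrm{c}}^{\infty}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\boldsymbol{1}}
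\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\essinf}{essinf}
\DeclareMathOperator*{\esssup}{esssup}

\title[Functional calculus via level sets]{A level set proof of the bounded functional calculus for divergence form operators with dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ohnlein, Egert and Rehberg proved that divergence form operators with $p$-elliptic coefficients and dynamical boundary conditions generate analytic contraction semigroups and have a bounded $\rH^\infty$-calculus in $\rL^p$. We give a short proof of their theorem, with the same hypotheses and the same angle. It uses neither a Bellman function nor an invariance criterion. The new step is a Caccioppoli inequality on the level sets of two solutions, which holds for all elliptic coefficients. Integrated over the levels, it reduces the bilinear embedding to the basic $\rL^p$-energy estimate for a single solution.
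\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with diffusion in an open set that is coupled to an evolution on a lower dimensional set, such as an interface or a piece of the boundary. For real coefficients the $\rL^p$-theory of such problems can be based on positivity, see \cite{EMR}. The complex case was settled by B\"ohnlein--Egert--Rehberg \cite{BER} with the Bellman function method of Carbonaro--Dragi\v{c}evi\'c \cite{CD1,CD2}. Our aim is to obtain their main result from two elementary energy estimates.

\subsection{The parabolic equation}

Formally, we study $\partial_t u - \Div(A\nabla u) = f$ in an open set $O$. On a null set $\Sigma \subseteq \overline{O}$ there is a second evolution equation, in which the conormal derivative, or its jump, takes the place of $-\Div(A \nabla u)$. The solution vanishes on $D \subseteq \partial O$, and the remaining boundary carries Neumann conditions. The coefficients $A \colon O \to \C^{d\times d}$ are measurable and \textbf{elliptic}, meaning that
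\begin{equation*}
\lambda(A) \coloneqq \essinf_{x\in O} \min_{|\xi|=1} \re\big(A(x)\xi\cdot\overline{\xi}\big) > 0
\quad \& \quad
\Lambda(A) \coloneqq \esssup_{x \in O} |A(x)| < \infty.
\end{equation*}

\subsection{The variational setting}

Let $V$ be the closure of $\test(\R^d\setminus D)|_O$ in $\mathrm{W}^{1,2}(O)$. We work under the hypotheses of \cite{BER}.

\begin{assumption}\label{ass}
Let $d \geq 2$.
\begin{enumerate}
\item $O \subseteq \R^d$ is a non-empty open set and $D$ is a closed subset of $\partial O$.
\item $\Sigma \subseteq \overline{O}\setminus D$ is a non-empty Borel set that is Lebesgue null and carries a Radon measure $m$.
\item The map $u \mapsto u|_\Sigma$ on $V\cap \rC(\overline{O})$ has a bounded extension $\tr\colon V\to \rL^2(\Sigma, m)$.
\end{enumerate}
\end{assumption}

Let $\mu$ be the sum of $m$ and the Lebesgue measure on $O$, and put
\begin{equation*}
\IL^p \coloneqq \rL^p(O\cup\Sigma,\mu) = \rL^p(O)\oplus \rL^p(\Sigma,m).
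\end{equation*}
We regard $V$ as a subspace of $\IL^2$ via the injection $u \mapsto u\oplus\tr(u)$. Gradients always refer to the component on $O$. The operator $\LL^A$ is the one associated in $\IL^2$ with the form
\begin{equation*}
a(u,v) \coloneqq \int_O A\nabla u\cdot\overline{\nabla v}\dd x \qquad (u,v\in V).
\end{equation*}
Thus, $\LL^A u = f$ means that $u \in V$, $f \in \IL^2$ and $a(u,v) = \langle f,v\rangle$ for all $v\in V$.

\subsection{Main results}

For $p\in(1,\infty)$, the matrix $A$ is \textbf{$\boldsymbol{p}$-elliptic} \cite{CD1,CM,DP} if
\begin{equation*}
\Delta_p(A) \coloneqq \essinf_{x\in O}\min_{|\xi|=1} \re\Big(A(x)\xi\cdot\overline{\big(\xi+(1-\tfrac2p)\overline{\xi}\big)}\Big) > 0.
\end{equation*}
In this case we set
\begin{equation*}
\theta_p \coloneqq \sup\big\{\theta\in[0,\tfrac\pi2) : \e^{\pm\ii\theta}A \text{ are $p$-elliptic}\big\}.
\end{equation*}
We shall see that $0<\theta_p\leq\arccos|1-\frac2p|$, so the value $\frac\pi2$ can only occur for $p=2$. The following is the main theorem of \cite{BER}. Its terminology is recalled in Section~\ref{sec:FC}.

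\begin{theorem}\label{thm:main}
If $p\in(1,\infty)$ and $A$ is $p$-elliptic, then $(\e^{-t\LL^A})_{t\geq0}$ induces an analytic $\rC_0$-semigroup of contractions of angle $\theta_p$ on $\IL^p$. Its negative generator $\LL_p^A$ has a bounded $\rH^\infty$-calculus of angle $\frac\pi2-\theta_p$ and maximal parabolic regularity.
\end{theorem}

On the way we also recover the \textbf{bilinear embedding} of \cite{BER}.

\begin{theorem}\label{thm:BE}
Let $p\in(1,\infty)$ and suppose that $\Delta_p(A),\Delta_p(B)\geq\delta>0$ and $\Lambda(A),\Lambda(B)\leq\Lambda$. Then, for all $f\in\IL^2\cap\IL^p$ and $g\in\IL^2\cap\IL^{p'}$,
\begin{equation*}
\int_0^\infty\!\!\int_O \big|\nabla\e^{-t\LL^A}f\big|\,\big|\nabla\e^{-t\LL^B}g\big|\dd x\dd t \leq C(p,\delta,\Lambda)\,\|f\|_p\|g\|_{p'}.
\end{equation*}
\end{theorem}

\subsection{Discussion of the proof and of earlier work}

In \cite{BER}, contractivity comes from an extension of Nittka's invariance criterion \cite{Nittka}. The bilinear embedding comes from the heat flow of the Nazarov--Treil Bellman function \cite{NT}, and this step imports two substantial results. One is the generalized convexity of that function \cite{CD1}. The other is the construction of smooth approximations that have bounded Hessians and keep the convexity \cite{CD2}. In a different setting, Morelato--Poggio \cite{MP} have recently simplified the approximation, still within the Bellman function method. Other approaches require structure that is absent here: the geometry of $\R^d$ for the conical square functions in \cite{AHM}, or contractivity on the whole Lebesgue scale for the results on real and on symmetric semigroups in \cite{EGH} and \cite{He}.

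Our argument runs as follows. Let $p>2$, $q=p'$, $u=\e^{-t\LL^A}f$ and $v=\e^{-t\LL^B}g$. Testing each equation with a regularized power of its own solution gives contractivity, together with bounds for the space-time integrals
\begin{equation}\label{eq:two}
\iint|u|^{p-2}|\nabla u|^2 \quad\&\quad \iint|v|^{q-2}|\nabla v|^2.
\end{equation}
Once these are known, there is no need for a convex function of the pair $(u,v)$, because errors of the size \eqref{eq:two} are harmless. We couple the solutions through a product of two cut-off functions and find
\begin{equation*}
\iint_{\{|v|\geq1\}}|\nabla u|^2 \leq C\bigg(\mu\big(\{|g|>\tfrac12\}\big)+\iint_{\{|u|>1\}}|\nabla u|^2+\iint_{\{|v|<1\}}|\nabla v|^2\bigg).
\end{equation*}
This inequality does not involve $p$. Rescaling it and integrating over the scale bounds $\iint|v|^{2-q}|\nabla u|^2$ in terms of $\|g\|_q^q$ and \eqref{eq:two}. Young's inequality then gives Theorem~\ref{thm:BE}.

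To our knowledge this reduction is new, but its ingredients have predecessors. Heat flow proofs of bilinear embeddings for divergence form operators go back to Dragi\v{c}evi\'c--Volberg \cite{DV}, and the weight $|v|^{2-q}$ is the one in the mixed term of the Nazarov--Treil function. Integrating an inequality between level sets is in the tradition of Burkholder--Gundy \cite{BG}. Regularized powers are classical test functions, see \cite{CM,DP,Egert} for complex coefficients. The route from the bilinear embedding to the functional calculus and maximal regularity is that of \cite{CD2,BER}, except that we prove the required case of the criterion of Cowling--Doust--McIntosh--Yagi \cite{CDMY} directly. Unlike the Bellman function literature, we do not aim at explicit constants.

Apart from textbook facts on forms, semigroups and sectorial operators, the only result that we use without proof is the Dore--Venni theorem. It serves to deduce maximal regularity from the functional calculus.

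\subsection{Notation}

We write $p'=\frac{p}{p-1}$, $\|\cdot\|_p$ for the norm of $\IL^p$ and $\langle f,g\rangle = \int f\overline{g}\dd\mu$. The symbol $\iint$ stands for integration over $(0,\infty)\times O$, or the indicated subset, with respect to Lebesgue measure. Sectors are $\rS_\theta \coloneqq \{z\in\C\setminus\{0\} : |\arg z|<\theta\}$. Smoothness of functions on $\C$ and $\C^2$ is meant in the real sense. In weighted integrals we agree that $0^0=1$, that $0^r=\infty$ for $r<0$, and that $\infty\cdot0=0$.

\section{\texorpdfstring{$\rL^2$}{L2}-theory}\label{sec:L2}

In this section we derive the identity behind both of our energy estimates.

\subsection{The form domain}

Since the trace is bounded, $\|u\|_2+\|\nabla u\|_{\rL^2(O)}$ is an equivalent, and hence complete, norm on $V$.

\begin{lemma}\label{lem:V}
The space $V$ is dense in $\IL^2$. If $F\colon\C^2\to\C$ is smooth with bounded derivative $F'$ and $F(0)=0$, then $F(U)\in V$ and $\nabla[F(U)]=F'(U)\nabla U$ for all $U\in V^2$.
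\end{lemma}

\begin{proof}
By Assumption~\ref{ass}, every function in $\test(\R^d\setminus D)$ is square integrable for $\mu$. Hence $\mu$, viewed as a Borel measure on the open set $\R^d\setminus D$, is finite on compact sets. For any such measure the test functions are dense in $\rL^2$.

Next, take $U_n\in\test(\R^d\setminus D)^2$ with $U_n\to U$ in $V^2$ and a.e.\ on $O$. Then $F(U_n)\in\test(\R^d\setminus D)$. We have $F(U_n)\to F(U)$ in $\IL^2$ because $F$ is Lipschitz, and $F'(U_n)\nabla U_n\to F'(U)\nabla U$ in $\rL^2(O)^d$ by dominated convergence. Completeness of $V$ gives the claim.
\end{proof}

So $a$ is a densely defined, closed, sectorial form in $\IL^2$ and the classical theory applies \cite[Chap.~VI \& IX]{Kato}. The operator $-\LL^A$ generates an analytic $\rC_0$-semigroup of contractions, and $(\LL^A)^*=\LL^{A^*}$. If $zA$ is elliptic for all $z\in\rS_\theta$, then the semigroup is analytic on $\rS_\theta$ and
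\begin{equation}\label{eq:rotation}
\e^{-tz\LL^A}=\e^{-t\LL^{zA}} \qquad (t \geq 0,\ z\in\rS_\theta).
\end{equation}

\subsection{The energy identity}

Given elliptic $A,B$ and $f,g\in\IL^2$, we write from now on
\begin{equation*}
u(t)\coloneqq\e^{-t\LL^A}f \quad\&\quad v(t)\coloneqq\e^{-t\LL^B}g.
\end{equation*}
By analyticity, $u$ and $v$ are smooth on $(0,\infty)$ with values in $V$. Integrating $-\frac{\mathrm{d}}{\mathrm{d}t}\|u\|_2^2=2\re a(u,u)$ and its analogue for $v$ shows that
\begin{equation}\label{eq:finite}
\iint |\nabla u|^2+|\nabla v|^2<\infty.
\end{equation}

\begin{definition}
A smooth function $\Phi=\Phi(\zeta,\eta)\colon\C^2\to[0,\infty)$ is \textbf{admissible} if $\Phi(0)=0$ and its second derivatives are bounded. We write $\Phi_\zeta\coloneqq\partial_{\re\zeta}\Phi+\ii\,\partial_{\im\zeta}\Phi$, define $\Phi_\eta$ likewise, and set
\begin{equation*}
H_\Phi\coloneqq\re\Big(A\nabla u\cdot\overline{\nabla[\Phi_\zeta(u,v)]}+B\nabla v\cdot\overline{\nabla[\Phi_\eta(u,v)]}\Big).
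\end{equation*}
\end{definition}

\begin{lemma}\label{lem:energy}
If $\Phi$ is admissible, then $H_\Phi$ is integrable on $(0,\infty)\times O$ and
\begin{equation*}
\int\Phi(u(T),v(T))\dd\mu+\int_0^T\!\!\int_O H_\Phi\dd x\dd t=\int\Phi(f,g)\dd\mu \qquad (T>0).
\end{equation*}
\end{lemma}

\begin{proof}
As $\Phi$ has a minimum at the origin, $\Phi_\zeta$ and $\Phi_\eta$ vanish there and Lemma~\ref{lem:V} applies to them. In particular, $H_\Phi$ is integrable by \eqref{eq:finite}. By Taylor's formula, $U\mapsto\int\Phi(U)\dd\mu$ is continuously real differentiable on $\IL^2\times\IL^2$. Thus, $E(t)\coloneqq\int\Phi(u(t),v(t))\dd\mu$ is continuous on $[0,\infty)$, and for $t>0$ we have
\begin{equation*}
-E'(t)=\re\big\langle\LL^Au,\Phi_\zeta(u,v)\big\rangle+\re\big\langle\LL^Bv,\Phi_\eta(u,v)\big\rangle=\int_OH_\Phi\dd x,
\end{equation*}
since $\Phi_\zeta(u,v)$ and $\Phi_\eta(u,v)$ belong to $V$. It remains to integrate in $t$.
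\end{proof}

\section{\texorpdfstring{$p$-ellipticity and the semigroup in $\IL^p$}{p-ellipticity and the semigroup in Lp}}

\subsection{Algebraic preliminaries}

The following properties are known from \cite{CD1}. We include their short proofs. Throughout, $k\coloneqq1-\frac2p=\frac{2}{p'}-1\in(-1,1)$.

\begin{lemma}\label{lem:algebra}
Let $A$ be $p$-elliptic.
\begin{enumerate}
\item\label{it:dual} $\Delta_{p'}(A)=\Delta_p(A)\leq\lambda(A)$.
\item\label{it:adjoint} $\Delta_p(A^*)\geq\frac{1-|k|}{1+|k|}\Delta_p(A)$.
\item\label{it:sector} $0<\theta_p\leq\arccos|k|$, and for each $\theta\in(0,\theta_p)$ there is $\delta>0$ such that $\Delta_p(zA)\geq\delta|z|$ for all $z\in\rS_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimizing over unimodular multiples of $\xi$ gives
\begin{equation}\label{eq:Delta}
\Delta_p(A)=\essinf_{x\in O}\min_{|\xi|=1}\Big(\re(A\xi\cdot\overline{\xi})-|k|\,|A\xi\cdot\xi|\Big),
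\end{equation}
which proves \ref{it:dual}. For \ref{it:adjoint}, let $|\xi|=1$ and $\eta\coloneqq\xi-k\overline{\xi}$. Then $\eta+k\overline{\eta}=(1-k^2)\xi$ and $|\eta|\geq1-|k|$, so that
\begin{equation*}
\re(A^*\xi\cdot\overline{\eta})=\re(A\eta\cdot\overline{\xi})\geq\frac{(1-|k|)^2}{1-k^2}\Delta_p(A).
\end{equation*}
The infimum of the left-hand side is $\Delta_{p'}(A^*)$, which equals $\Delta_p(A^*)$ by \eqref{eq:Delta}.

As for \ref{it:sector}, we have $\theta_p>0$ since $|\Delta_p(zA)-\Delta_p(A)|\leq2\Lambda(A)|z-1|$. Given $\theta<\theta_p$, there is $\vartheta\in(\theta,\frac\pi2)$ with $\delta\coloneqq\min_\pm\Delta_p(\e^{\pm\ii\vartheta}A)>0$. Every $z\in\rS_\theta$ has the form $s\e^{\ii\vartheta}+t\e^{-\ii\vartheta}$ with $s,t>0$, and therefore $\Delta_p(zA)\geq\delta(s+t)\geq\delta|z|$. Finally, let $b\coloneqq A\xi\cdot\xi$ for a real unit vector $\xi$. Then $\re(\e^{\pm\ii\vartheta}b)>|k||b|$ a.e.\ by \eqref{eq:Delta}. Adding the two inequalities gives $\cos\vartheta>|k|$ and hence $\theta<\arccos|k|$.
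\end{proof}

\subsection{Contractivity and dissipation}

Our first choice of $\Phi$ depends on one variable only.

\begin{proposition}\label{prop:dissipation}
Let $p\in(1,\infty)$, let $A$ be $p$-elliptic and $f\in\IL^2\cap\IL^p$. Then
\begin{equation*}
\|u(T)\|_p^p+\frac p2\Delta_p(A)\int_0^T\!\!\int_O|u|^{p-2}|\nabla u|^2\dd x\dd t\leq\|f\|_p^p \qquad (T>0).
\end{equation*}
\end{proposition}

\begin{proof}
For $\eps\in(0,1)$ we put
\begin{equation*}
\rho(s)\coloneqq\Big(\frac{\eps+s^2}{1+\eps s^2}\Big)^{\frac p2-1} \quad\&\quad \Phi(\zeta)\coloneqq\int_0^{|\zeta|}\rho(s)\,s\dd s.
\end{equation*}
The function $\rho$ is bounded and satisfies $s\rho'(s)=(p-2)\kappa(s)\rho(s)$, where
\begin{equation*}
\kappa(s)\coloneqq\frac{s^2}{\eps+s^2}-\frac{s^2}{\eps^{-1}+s^2}\in[0,1].
\end{equation*}
Hence, $\Phi_\zeta=\rho(|\zeta|)\zeta$ is smooth with bounded derivative, and $\Phi$ is admissible. At a given point write $u=\e^{\ii\phi}|u|$ and $\nabla u=\e^{\ii\phi}\xi$. With $\rho$ and $\kappa$ evaluated at $|u|$, the chain rule gives
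\begin{equation*}
\nabla[\Phi_\zeta(u)]=\e^{\ii\phi}\rho\,\big(\xi+(p-2)\kappa\re\xi\big)=\e^{\ii\phi}\rho\,\Big((1-\kappa)\xi+\kappa\,\frac p2\,(\xi+k\overline{\xi})\Big).
\end{equation*}
Consequently,
\begin{equation*}
H_\Phi\geq\rho\,\Big((1-\kappa)\lambda(A)+\kappa\,\frac p2\,\Delta_p(A)\Big)|\xi|^2\geq\frac12\Delta_p(A)\,\rho(|u|)\,|\nabla u|^2.
\end{equation*}
We insert this into Lemma~\ref{lem:energy} and let $\eps\to0$. The fraction in the definition of $\rho$ lies between $1$ and $s^2$ and tends to $s^2$. Thus, $\rho(s)\to s^{p-2}$ and $\rho(s) \leq 1+s^{p-2}$, which implies $\Phi(\zeta)\to\frac1p|\zeta|^p$ and $\Phi(\zeta)\leq|\zeta|^2+|\zeta|^p$. The claim follows from Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $z\in\rS_{\theta_p}$. By Lemma~\ref{lem:algebra}, $zA$ is $p$-elliptic and in particular elliptic. By \eqref{eq:rotation} and Proposition~\ref{prop:dissipation}, $\e^{-z\LL^A}$ extends from $\IL^2\cap\IL^p$ to a contraction $T_p(z)$ on $\IL^p$. The semigroup law persists by density.

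For $f\in\IL^2\cap\IL^p$ and $g\in\IL^2\cap\IL^{p'}$, the function $\langle T_p(z)f,g\rangle$ is holomorphic and tends to $\langle f,g\rangle$ as $z\to0$ in any smaller sector. By uniform approximation, the same holds for all $f\in\IL^p$ and $g\in\IL^{p'}$. So $T_p$ is weakly holomorphic, hence holomorphic, and $T_p(z)f\to f$ weakly. The convergence is strong because $\|T_p(z)f\|_p\leq\|f\|_p$ and $\IL^p$ is uniformly convex.
\end{proof}

We denote the generator of $T_p$ by $-\LL_p^A$.

\section{Bilinear embedding}

Our second choice of $\Phi$ couples the two solutions. It gives a Caccioppoli inequality for $u$ in which the cut-off is a function of $v$.

\begin{lemma}\label{lem:level}
Let $A,B$ be elliptic with $\lambda(A)\geq\delta>0$ and $\Lambda(A),\Lambda(B)\leq\Lambda$. There is $C=C(\delta,\Lambda)$ such that, for all $f,g\in\IL^2$,
\begin{equation*}
\iint_{\{|v|\geq1\}}|\nabla u|^2 \leq C\bigg(\mu\big(\{|g|>\tfrac12\}\big)+\iint_{\{|u|>1\}}|\nabla u|^2+\iint_{\{|v|<1\}}|\nabla v|^2\bigg).
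\end{equation*}
\end{lemma}

\begin{proof}
Fix smooth functions $\alpha,\beta\colon\C\to[0,1]$ such that
\begin{itemize}
\item $\alpha$ has compact support and $\alpha(\zeta)=\frac12|\zeta|^2$ for $|\zeta|\leq1$,
\item $\beta(\eta)=0$ for $|\eta|\leq\frac12$ and $\beta(\eta)=1$ for $|\eta|\geq1$.
\end{itemize}
Then $\Phi(\zeta,\eta)\coloneqq\alpha(\zeta)\beta(\eta)^2$ is admissible, and Lemma~\ref{lem:energy} yields
\begin{equation}\label{eq:upper}
\iint H_\Phi\leq\int\Phi(f,g)\dd\mu\leq\mu\big(\{|g|>\tfrac12\}\big).
\end{equation}
For a lower bound we abbreviate
\begin{equation*}
X\coloneqq\beta(v)|\nabla u|,\qquad Y\coloneqq\one_{\{|v|<1\}}|\nabla v|,\qquad Z\coloneqq\one_{\{|u|>1\}}|\nabla u|
\end{equation*}
and compute
\begin{align*}
\nabla[\Phi_\zeta(u,v)]&=\beta(v)^2\,\nabla[\alpha_\zeta(u)]+2\alpha_\zeta(u)\beta(v)\,\nabla[\beta(v)],\\
\nabla[\Phi_\eta(u,v)]&=2\beta(v)\beta_\eta(v)\,\nabla[\alpha(u)]+2\alpha(u)\,\nabla[(\beta\beta_\eta)(v)].
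\end{align*}
We have $\nabla[\alpha_\zeta(u)]=\nabla u$ where $|u|\leq1$. Hence, the first of these four terms contributes at least $\delta X^2-c\Lambda Z^2$ to $H_\Phi$, where $c$ depends only on $\alpha$ and $\beta$. The other three contain a derivative of $\beta$, so they vanish where $|v|\geq1$. Their contributions are bounded in modulus by $c\Lambda XY$, $c\Lambda XY$ and $c\Lambda Y^2$, respectively. By Young's inequality,
\begin{equation*}
H_\Phi\geq\delta X^2-c\Lambda\big(Z^2+2XY+Y^2\big)\geq\frac\delta2X^2-C(\delta,\Lambda)\big(Y^2+Z^2\big).
\end{equation*}
All terms are integrable by \eqref{eq:finite}, and $X=|\nabla u|$ where $|v|\geq1$. Now the claim follows from \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
Put $q\coloneqq p'$. By Lemma~\ref{lem:algebra}~\ref{it:dual} the statement is symmetric in $(A,f,p)$ and $(B,g,q)$, so we may assume $p\geq2$. We also normalize $\|f\|_p=\|g\|_q=1$. Proposition~\ref{prop:dissipation}, applied to each of the two triples, gives
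\begin{equation*}
I\coloneqq\iint|u|^{p-2}|\nabla u|^2\leq\frac2\delta \quad\&\quad J\coloneqq\iint|v|^{q-2}|\nabla v|^2\leq\frac2\delta.
\end{equation*}
If $p=2$, we conclude by the Cauchy--Schwarz inequality. Let $p>2$, so that $k>0$. For $s>0$, Lemma~\ref{lem:level} with the data $(s^{-1/p}f,s^{-1/q}g)$ reads
\begin{align*}
s^{k-1}\iint_{\{|v|^q\geq s\}}|\nabla u|^2\leq C\bigg(\mu\big(\{|2g|^q>s\}\big)&+s^{k-1}\iint_{\{|u|^p>s\}}|\nabla u|^2\\
&+s^{-k-1}\iint_{\{|v|^q<s\}}|\nabla v|^2\bigg).
\end{align*}
We multiply by $k$ and integrate over $s\in(0,\infty)$. Since $pk=p-2$ and $qk=2-q$, Tonelli's theorem yields
\begin{equation*}
K\coloneqq\iint|v|^{2-q}|\nabla u|^2\leq C\big(k2^q+I+J\big).
\end{equation*}
Finally, $2|\nabla u||\nabla v|\leq|v|^{2-q}|\nabla u|^2+|v|^{q-2}|\nabla v|^2$, and by our convention this also holds where $v=0$. Therefore $2\iint|\nabla u||\nabla v|\leq K+J\leq C(p,\delta,\Lambda)$.
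\end{proof}

\section{\texorpdfstring{Bounded $\rH^\infty$-calculus}{Bounded functional calculus} and maximal regularity}\label{sec:FC}

Let $A$ be $p$-elliptic and abbreviate $L\coloneqq\LL_p^A$. By part 1 of Theorem~\ref{thm:main}, $L$ is sectorial of angle at most $\frac\pi2-\theta_p$. Let $\frac\pi2-\theta_p<\nu<\omega<\pi$. As usual, $\rH_0^\infty(\rS_\omega)$ denotes the holomorphic functions on $\rS_\omega$ that are bounded by a multiple of $\min(|z|^s,|z|^{-s})$ for some $s>0$. For such $\varphi$ the operator
\begin{equation*}
\varphi(L)\coloneqq\frac1{2\pi\ii}\int_{\partial\rS_\nu}\varphi(z)(z-L)^{-1}\dd z
\end{equation*}
does not depend on $\nu$, see \cite[Chap.~2]{Haase}.

\begin{definition}
The operator $L$ has a \textbf{bounded $\boldsymbol{\rH^\infty}$-calculus} of angle $\frac\pi2-\theta_p$ if for each $\omega\in(\frac\pi2-\theta_p,\pi)$ there is $C$ such that $\|\varphi(L)\|_{\IL^p\to\IL^p}\leq C\|\varphi\|_\infty$ for all $\varphi\in\rH_0^\infty(\rS_\omega)$.
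\end{definition}

For $f\in\IL^2\cap\IL^p$ and $g\in\IL^2\cap\IL^{p'}$ we consider
\begin{equation*}
h(w)\coloneqq\langle LT_p(w)f,g\rangle=\big\langle\LL^A\e^{-w\LL^A}f,g\big\rangle \qquad (w\in\rS_{\theta_p}).
\end{equation*}
The two expressions agree because both are the derivative of $-\langle T_p(w)f,g\rangle$. The bilinear embedding gives the following weak quadratic estimate.

\begin{proposition}\label{prop:QE}
For each $\theta\in(0,\theta_p)$ there is $C$, independent of $f$ and $g$, such that
\begin{equation*}
\int_0^\infty|h(\tau w)|\dd\tau\leq\frac{C}{|w|}\|f\|_p\|g\|_{p'} \qquad (w\in\rS_\theta).
\end{equation*}
\end{proposition}

\begin{proof}
By scaling we may assume $|w|=1$. Let $u,v$ be the solutions with data $f,g$ for the matrices $wA$ and $(wA)^*$. By \eqref{eq:rotation},
\begin{equation*}
|h(2tw)|=\big|\big\langle\LL^Au(t),v(t)\big\rangle\big|\leq\Lambda(A)\int_O|\nabla u(t)||\nabla v(t)|\dd x.
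\end{equation*}
We integrate in $t$ and apply Theorem~\ref{thm:BE}. Its constant is uniform in $w$ by Lemma~\ref{lem:algebra}~\ref{it:adjoint} and~\ref{it:sector}.
\end{proof}

At this point one could appeal to \cite{CDMY}. The following direct argument needs no assumption on the kernel or the range of $L$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Given $\omega\in(\frac\pi2-\theta_p,\pi)$, choose $\theta\in(0,\theta_p)$ and $\nu$ with $\frac\pi2-\theta<\nu<\min(\omega,\frac\pi2)$. Let $\varphi\in\rH_0^\infty(\rS_\omega)$. On the right half-plane, $(z+L)^{-1}$ is holomorphic with norm at most $1/\re z$. By Cauchy's theorem, the integral of $\varphi(z)(z+L)^{-1}$ over $\partial\rS_\nu$ vanishes. Subtracting it from the integral that defines $\varphi(L)$, we obtain
\begin{equation}\label{eq:Cauchy}
\varphi(L)=-\frac1{\pi\ii}\int_{\partial\rS_\nu}\varphi(z)\,L(L-z)^{-1}(L+z)^{-1}\dd z.
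\end{equation}
Let $z=r\e^{\ii\nu}$. Since $c\coloneqq\min(-\cos(\nu+\theta),\cos(\nu-\theta))$ is positive, both resolvents are Laplace transforms:
\begin{align*}
(L-z)^{-1}&=\e^{\ii\theta}\int_0^\infty\exp(sz\e^{\ii\theta})\,T_p(s\e^{\ii\theta})\dd s,\\
(L+z)^{-1}&=\e^{-\ii\theta}\int_0^\infty\exp(-tz\e^{-\ii\theta})\,T_p(t\e^{-\ii\theta})\dd t.
\end{align*}
We multiply these formulas and move the closed operator $L$ under the integral. This is allowed because $\|LT_p(s\e^{\ii\theta}+t\e^{-\ii\theta})\|\leq C/(s+t)$ by analyticity. The result is
\begin{equation*}
\big|\big\langle L(L-z)^{-1}(L+z)^{-1}f,g\big\rangle\big|\leq\int_0^\infty\!\!\int_0^\infty\e^{-cr(s+t)}\big|h(s\e^{\ii\theta}+t\e^{-\ii\theta})\big|\dd s\dd t.
\end{equation*}
Replacing $\theta$ by $-\theta$ gives the same bound for $z=r\e^{-\ii\nu}$. We insert it into \eqref{eq:Cauchy}, integrate in $r$ and substitute $(s,t)=(\tau\sigma,\tau(1-\sigma))$:
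\begin{align*}
|\langle\varphi(L)f,g\rangle|
&\leq\frac{2\|\varphi\|_\infty}{\pi c}\int_0^\infty\!\!\int_0^\infty\frac{|h(s\e^{\ii\theta}+t\e^{-\ii\theta})|}{s+t}\dd s\dd t\\
&=\frac{2\|\varphi\|_\infty}{\pi c}\int_0^1\!\!\int_0^\infty|h(\tau w_\sigma)|\dd\tau\dd\sigma.
\end{align*}
Here, $w_\sigma\coloneqq\sigma\e^{\ii\theta}+(1-\sigma)\e^{-\ii\theta}$ satisfies $w_\sigma\in\rS_\theta$ and $|w_\sigma|\geq\cos\theta$ for $\sigma\in(0,1)$. By Proposition~\ref{prop:QE}, the right-hand side is at most $C\|\varphi\|_\infty\|f\|_p\|g\|_{p'}$. We conclude by density and duality.
\end{proof}

It remains to treat the Cauchy problem.

\begin{definition}
The operator $L$ has \textbf{maximal parabolic regularity} if the following holds for all $T\in(0,\infty)$, $r\in(1,\infty)$ and $F\in\rL^r(0,T;\IL^p)$: the mild solution of $y'+Ly=F$, $y(0)=0$, belongs to $\mathrm{W}^{1,r}(0,T;\IL^p)\cap\rL^r(0,T;\dom L)$.
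\end{definition}

The Dore--Venni theorem \cite{DoreVenni}, see also \cite[Cor.~9.3.12]{Haase}, asserts this property for every densely defined, invertible, sectorial operator $M$ on a UMD space, such as $\IL^p$, that satisfies $\|M^{\ii s}\|\leq C\e^{\omega|s|}$ for some $\omega<\frac\pi2$ and all $s\in\R$. The last condition holds if $M$ has a bounded $\rH^\infty$-calculus of angle less than $\frac\pi2$, see \cite[Chap.~5]{Haase}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Let $\omega\in(\frac\pi2-\theta_p,\frac\pi2)$ and $\varphi\in\rH_0^\infty(\rS_\omega)$. The function $\psi(z)\coloneqq\varphi(1+z)-\varphi(1)(1+z)^{-1}$ belongs to $\rH_0^\infty(\rS_\omega)$, and we have $\|\psi\|_\infty\leq2\|\varphi\|_\infty$ and $\varphi(1+L)=\psi(L)+\varphi(1)(1+L)^{-1}$. Hence, the invertible operator $1+L$ inherits the bounded calculus from $L$, and the Dore--Venni theorem applies to it. On bounded time intervals, the substitution $y\mapsto\e^{-t}y$ transfers maximal regularity from $1+L$ to $L$.
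\end{proof}

\end{document}
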